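# Nuisance-free Wilks' theorems in the β-model and other half-plane families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known Wilks theorems for the β-model and the Bradley–Terry model require a fairly dense network and restrict every parameter, including those not being tested. We derive the Wilks phenomenon in both models from one property: the generating function of the sufficient statistic has no zeros when all its variables have positive real part. Take one observation from any $m$-dimensional exponential family with this property, and any linear hypothesis with $q$ degrees of freedom. We prove that the likelihood ratio statistic is approximately $\chi^2_q$ whenever $mR/\sqrt q\to0$, where $R$ is the largest diagonal entry of the inverse Fisher information. Boundedness of $mR/\sqrt q$ is not enough. The property survives conditioning, so the conditional likelihood ratio statistic for $r$ nodes has a Chi-square approximation whose error is free of the other $n-r$ parameters. In the β-model with parameters bounded above, it suffices that the tested nodes have expected degrees of larger order than $\sqrt r$. The other nodes may have arbitrarily small degrees, and the full maximum likelihood estimator need not exist. Parallel results hold for the Bradley–Terry model on arbitrary comparison graphs. The main tool is a dimension-free self-concordance inequality for all such families.

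**Key words:** β-model; Bradley–Terry model; Conditional likelihood; Half-plane property; Self-concordance; Wilks' theorem.

## 1 Introduction

In the β-model [Chatterjee, Diaconis and Sly (2011)], the edge indicators $a_{ij}$ of a graph on $n$ nodes are independent, with
$$
\mathbb P(a_{ij}=1)=p_{ij}=\frac{e^{\beta_i+\beta_j}}{1+e^{\beta_i+\beta_j}}. \tag{1}
$$
The degree sequence $(d_1,\dots,d_n)$ is sufficient. Only one graph is observed and the dimension grows with it, so the theorem of Wilks (1938) does not apply.

Yan, Li, Xu, Yang and Zhu (2022, 2023) obtained limit laws for likelihood ratio statistics under two hypotheses about the first $r$ nodes. These are the *specified null* $\beta_i=\beta_i^0$, $i\le r$, and the *homogeneous null* $\beta_1=\cdots=\beta_r$. They also treated the model of Bradley and Terry (1952). Their conditions involve the smallest edge variance in the whole graph and need an edge density of at least about $n^{-1/6}$. They asked whether the conditions can be relaxed, whether sparse comparisons can be handled, and which other models behave in the same way.

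The appeal of Wilks' theorem is that the null law does not involve the nuisance parameters [Fan, Zhang and Zhang (2001)]. In a network these belong to the other $n-r$ nodes, many of which may have very few edges. One would like a theorem that asks only for enough information about the tested nodes. For the ordinary likelihood ratio statistic no such theorem is possible (Example 1). We prove one for the conditional statistic, as a consequence of a general result. The contributions are the following.

- We prove a Wilks theorem for every exponential family whose generating function has the half-plane property (Theorem 1). It covers all linear hypotheses, fixed or growing dimension, and local alternatives. It assumes no independence, no bound on the parameters and no spectral gap.
- Conditional likelihood ratio statistics in these families satisfy a finite-sample Chi-square approximation that involves only the conditional information (Corollary 1).
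- For the β-model and the Bradley–Terry model we give explicit sufficient conditions in terms of the edges at the tested nodes (Theorems 3 and 4). For the ordinary statistic with $r\to\infty$, the conditions of Yan et al. reduce to $b_n=o(\sqrt r)$, where $1/b_n$ is the smallest edge variance.

Conditioning on degrees destroys the independence of the edges, so edge-by-edge expansions of the likelihood are unavailable. We use complex analysis in their place. It shows that the third cumulants are dominated by the covariance matrix, with an absolute constant (Theorem 2), and it gives similar control of higher cumulants.

### 1.1 Related work

The closest results are those of Yan et al. (2022, 2023) and their extension to directed networks by Pan, Wang and Yan (2025). Portnoy (1988) proved a Wilks theorem for $N$ independent draws from a $p$-dimensional exponential family when $p^{3/2}/N\to0$, under moment conditions. Chardon, Pathak and Zhivotovskiy (2026) showed that this scale is exact for logistic regression with Gaussian design at the origin. Theorem 1 gives the same scale when $m=q=p$ and $R\asymp1/N$. Han, Luo and Xu (2026) studied Bradley–Terry estimation on general graphs through effective resistances. Like them, we localize the estimator near a one-step approximation.

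Conditioning is the classical remedy for the incidental parameter problem of Neyman and Scott (1948). Andersen (1971) proved the Chi-square limit of conditional likelihood ratio tests for a fixed number of tested parameters and independent strata. Here the dimension may grow and the conditional law need not factor.

The half-plane property was studied by Heilmann and Lieb (1972) and Choe, Oxley, Sokal and Wagner (2004), and for degree sequences by Wagner (2009). Ghosh, Liggett and Pemantle (2017) and Michelen and Sahasrabudhe (2019) derived central limit theorems in fixed dimension from zero-freeness. Our maximum principle argument in Lemma 3 is in the spirit of the latter paper. Alimohammadi, Anari, Shiragur and Vuong (2021) used the Schwarz lemma to bound row sums of correlation matrices, and Lemma 2 carries that idea to third order. The form of self-concordance we use goes back to Bach (2010).

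Section 2 states the general theory. Sections 3 and 4 treat the two network models, Section 5 discusses limitations, and Section 6 contains the proofs.

## 2 Wilks' theorem for half-plane families

Let $X\in\mathbb Z^m$ take finitely many values, with $\mathbb P_\beta(X=x)\propto e^{\beta^\top x}\nu(x)$ for $\beta\in\mathbb R^m$. We call this a *half-plane family* if
$$
\mathbb E_\beta\prod_{k=1}^m x_k^{X_k}\ne0\qquad\text{whenever } \operatorname{Re}x_1>0,\dots,\operatorname{Re}x_m>0 .
$$
If this holds for one $\beta$, it holds for all.

The degree sequence in (1) is an example, because $1-p_{ij}+p_{ij}x_ix_j$ cannot vanish in this region. So is the vector of wins in the Bradley–Terry model, because $p_{ij}x_i+p_{ji}x_j$ has positive real part. Every strongly Rayleigh distribution is an example too, since its homogenized generating polynomial is stable [Borcea, Brändén and Liggett (2009), Theorem 4.5]. This includes the counts of a finite determinantal process in disjoint regions.

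**Lemma 1.** *The half-plane property is preserved by changing the sign of a coordinate, deleting a coordinate, and conditioning on the value of a coordinate.*

*Proof.* The first two operations replace $x_k$ by $1/x_k$ and by $1$. For the third, shift $X$ so that its generating function is a polynomial. We extract the coefficient of a power of $x_k$ by differentiating in $x_k$ and setting $x_k=0$. By the Gauss–Lucas and Hurwitz theorems, each step gives a polynomial with the half-plane property or the zero polynomial [Choe et al. (2004)]. The latter is excluded when the conditioning event has positive probability. ∎

Let $\beta$ be the true parameter and $V=(v_{jk})=\operatorname{Cov}_\beta(X)$ the Fisher information. We take $V$ nonsingular, which can be arranged by deleting redundant coordinates. Let $\Theta_0\subset\Theta_1$ be affine subspaces of $\mathbb R^m$ with $\beta\in\Theta_1$ and $q=\dim\Theta_1-\dim\Theta_0\ge1$. With $\ell$ the log-likelihood, define
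$$
\Lambda=2\Big\{\sup_{\Theta_1}\ell-\sup_{\Theta_0}\ell\Big\},\qquad R=\max_k(V^{-1})_{kk},\qquad \delta=\frac{mR}{\sqrt q},\qquad \tau=\min_{\theta\in\Theta_0}(\theta-\beta)^\top V(\theta-\beta).
$$
The suprema are finite even when they are not attained. We write $\operatorname{dist}$ for the Kolmogorov distance, and $\chi_q^2(\tau)$ for a Chi-square variable with noncentrality $\tau$.

**Theorem 1.** *Along any sequence of half-plane families and hypotheses with $\delta\to0$ and $\tau=O(\sqrt q)$,*
$$
\operatorname{dist}\big(\Lambda,\chi^2_q(\tau)\big)\to0 .
$$
*Consequently there is a universal nondecreasing function $\omega:(0,\infty]\to[0,1]$, with $\omega(0+)=0$, such that $\operatorname{dist}(\Lambda,\chi_q^2)\le\omega(\delta)$ whenever $\beta\in\Theta_0$.*

For fixed $q$ this is the classical conclusion. For $q\to\infty$ it says that $(\Lambda-q)/\sqrt{2q}$ is asymptotically standard normal under the null. Example 2 shows that $\delta\to0$ cannot be weakened to $\delta=O(1)$.

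Now consider a hypothesis about $(\beta_1,\dots,\beta_r)$ only. The law of $(X_1,\dots,X_r)$ given the remaining coordinates is an exponential family in these $r$ parameters. Let $\Lambda_c$, $V_c$ and $R_c$ be the quantities above for this conditional family, with $\Theta_1=\mathbb R^r$. Set $R_c=\infty$ if $V_c$ is singular. Lemma 1 and Theorem 1 give the following at once.

**Corollary 1.** *In a half-plane family, suppose $(\beta_1,\dots,\beta_r)$ satisfies a linear hypothesis with $q$ degrees of freedom. For all values of the other parameters and of the other coordinates, the conditional law of $\Lambda_c$ is within $\omega(rR_c/\sqrt q)$ of $\chi^2_q$ in Kolmogorov distance.*

Under a specified null, $R_c$ is a function of the data. The test also has the optimality property of Wald (1943).

**Corollary 2.** *Let $\Theta_0=\{\beta\}$ and $\Theta_1=\mathbb R^m$, and suppose $\delta\to0$. Fix $\alpha\in(0,1)$ and let $\tau=O(\sqrt m)$. Consider the alternatives $\beta+h$, with $V^{1/2}h$ uniform on the sphere of radius $\sqrt\tau$. Every level-$\alpha$ test has average power at most $\mathbb P\{\chi_m^2(\tau)>\chi^2_{m,1-\alpha}\}+o(1)$, and the likelihood ratio test attains this value.*

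By completeness, a test of the specified null that has size $\alpha$ for all nuisance values also has conditional size $\alpha$. Corollary 2 therefore applies, conditionally, to all such tests.

The proofs rest on the next result, in which $\xi=X-\mathbb EX$.

**Theorem 2.** *There is an absolute constant $C$ such that, in every half-plane family and for all $u,w\in\mathbb R^m$,*
$$
\big|\mathbb E(u^\top\xi)^2(w^\top\xi)\big|\le C\|w\|_\infty\,u^\top Vu .
$$
*Hence the Fisher information satisfies $e^{-C\|\theta\|_\infty}V(\beta)\preceq V(\beta+\theta)\preceq e^{C\|\theta\|_\infty}V(\beta)$ for all $\theta\in\mathbb R^m$.*

Here is the plan of the proofs. The Schwarz lemma shows that $V$ is diagonally dominant, so it defines a signed graph on the coordinates. We bound higher cumulants along the path that truncates a vector at a rising level. They then behave as if the edges of this graph were independent observations. This lets us replace $\Lambda$ by a quadratic form, whose Laplace transform we compute by Gaussian integration.

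## 3 Wilks' theorems for the β-model

Let $\Lambda$ be the ordinary statistic for testing against the full model, and $\Lambda_c$ the statistic conditional on $(d_{r+1},\dots,d_n)$. We have $q=r$ for the specified null, and $q=r-1$ for the homogeneous null with $r\ge2$.

For the homogeneous null there is also a conditional statistic that is easy to compute. Put $y_i=\sum_{j>r}a_{ij}$ for $i\le r$, and $t_j=\sum_{i\le r}a_{ij}$ for $j>r$. The log-likelihood of $(y_i)$ given $(t_j)$ is, up to a constant,
$$
\sum_{i\le r}\beta_iy_i-\sum_{j>r}\log S_{t_j}(e^{\beta_1},\dots,e^{\beta_r}),
$$
where $S_t$ is the $t$-th elementary symmetric polynomial. This is the conditional likelihood of the Rasch model. Let $\Lambda_{\rm loc}$ be its likelihood ratio statistic, and put
$$
\gamma=\sum_{j>r}\frac{t_j(r-t_j)}{r(r-1)},\qquad b_n=\max_{i\ne j}\frac1{p_{ij}(1-p_{ij})}.
$$

**Theorem 3.**

*(a) Suppose $\max_i\beta_i\le B$ for a constant $B$, and*
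$$
\min_{i\le r}\mathbb E d_i\big/\sqrt r\to\infty .
$$
*Under the specified or the homogeneous null, $\operatorname{dist}(\Lambda_c,\chi_q^2)\to0$.*

*(b) Under the homogeneous null, for all $n$, $r$ and $\beta$, the law of $\Lambda_{\rm loc}$ given $(t_j)$ is within $\omega(2\sqrt r/\gamma)$ of $\chi^2_{r-1}$. In particular, $\operatorname{dist}(\Lambda_{\rm loc},\chi^2_{r-1})\to0$ whenever $\sum_{j>r}p_{1j}(1-p_{1j})/\sqrt r\to\infty$.*

*(c) Under any linear hypothesis on $\beta$ with $q$ degrees of freedom, $\operatorname{dist}(\Lambda,\chi^2_q)\to0$ if $nR/\sqrt q\to0$. This holds in particular if $b_n=o(\sqrt q)$.*

In (a), $r$ may be any sequence between $1$ and $n$, and no parameter has a lower bound other than through the stated degree condition. For fixed $r$, the tested degrees only need to diverge. The other nodes may have bounded or vanishing expected degrees, in which case the full maximum likelihood estimator typically does not exist. Part (b) places no restriction on the other parameters beyond the variance of the edges at the tested nodes.

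For comparison with (c), Yan et al. (2022) require $b_n^5/c_n^2=o(\sqrt r/\log^2n)$ for the specified null and $b_n^{15}/c_n^9=o(\sqrt r/\log^3 n)$ for the homogeneous null. Here $1/c_n\ge1/b_n$ is the largest edge variance.

The next example shows that the ordinary statistic cannot satisfy a result like (b). It is the matched-pairs effect of Andersen (1973), realized inside the β-model.

**Example 1.** Let $r=2$, $\beta_1=\beta_2=n$, and $\beta_j=-n$ for $j>2$. With probability tending to one, $a_{12}=1$ and there is no edge among the other nodes. On this event, add a large constant to $\beta_1,\beta_2$ and subtract it from the other parameters. The factors for these pairs tend to one and the remaining factors do not change. So only the pairs $(1,j)$ and $(2,j)$ affect the two suprema.

Put $\mu(x)=e^x/(1+e^x)$ and $\Delta=\beta_1-\beta_2$. A node $j$ adjacent to exactly one of $1,2$ contributes $\mu(\pm\Delta/2)^2$ after maximization over $\beta_j$. It contributes $\mu(\pm\Delta)$ to the conditional likelihood. All other nodes contribute $1$ to both. Hence $\Lambda=2\Lambda_{\rm loc}$ on this event. By Theorem 3(b), $\Lambda$ converges in distribution to $2\chi_1^2$, although $\operatorname{Var}(d_1)$ is of order $n$.

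## 4 Wilks' theorems for the Bradley–Terry model

Suppose subjects $i$ and $j$ are compared $k_{ij}\ge0$ times, independently, and $i$ wins each time with probability $p_{ij}=\mu(\beta_i-\beta_j)$. Set $\beta_1=0$, and let $d_i$ be the number of wins of $i$. The design $(k_{ij})$ is arbitrary. When it is connected, $R$ is the largest effective resistance between node $1$ and another node, in the network with conductances $k_{ij}p_{ij}p_{ji}$.

The specified null is now $\beta_i=\beta_i^0$ for $2\le i\le r$, with $q=r-1\ge1$. The homogeneous null is $\beta_2=\cdots=\beta_r$, with $q=r-2\ge1$.

Let $\Lambda_c$ be the statistic conditional on $(d_j)_{j>r}$. Let $\Lambda_{\rm loc}$ be the statistic that uses only the games involving subjects $1,\dots,r$, conditional on the number $t_j$ of these games won by each $j>r$. Its likelihood is again explicit in terms of elementary symmetric polynomials. Define
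$$
J_i=\sum_{j\ne1,i}\min(k_{1j},k_{ij})\,\min(p_{ij}p_{j1},\,p_{1j}p_{ji}),
$$
which measures the information that $1$ and $i$ get from common opponents.

**Theorem 4.**

*(a) If $\min_{2\le i\le r}J_i/\sqrt r\to\infty$, then under either null both $\operatorname{dist}(\Lambda_c,\chi^2_q)$ and $\operatorname{dist}(\Lambda_{\rm loc},\chi^2_q)$ tend to zero.*

*(b) Under any linear hypothesis with $q$ degrees of freedom, $\operatorname{dist}(\Lambda,\chi^2_q)\to0$ if $nR/\sqrt q\to0$. If all pairs are compared, it suffices that $b_n=o(\sqrt q)$.*

Part (a) says nothing about the games among the untested subjects. For a round robin with bounded parameters, $J_i$ is of order at least $n$, so every $r\le n$ is allowed. This includes the specified null with fixed $r$, for which Yan et al. obtain no Wilks theorem.

**Example 2.** Let each of $m$ subjects play $k$ games against subject $1$ and no other games. Test the true hypothesis $\beta=0$. Then $q=m$, $R=4/k$ and $\delta=4\sqrt m/k$. The statistic $\Lambda$ is a sum of $m$ independent copies of
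$$
z^2+z^4/(6k)+O(z^6/k^2),
$$
where $z$ is a standardized $\mathrm{Binomial}(k,1/2)$ variable. As $k\to\infty$, each term has mean $1+1/(2k)+O(k^{-2})$, variance $2+o(1)$ and bounded fourth moment. Suppose $m\to\infty$ and $\delta\to\delta_0\in(0,\infty)$. Lyapunov's theorem shows that $(\Lambda-m)/\sqrt{2m}$ converges to $N(\delta_0/(8\sqrt2),1)$, so the conclusion of Theorem 1 fails.

## 5 Discussion

The half-plane property explains why the two models obey Wilks' theorem, and its stability under conditioning is what removes the nuisance parameters. Several questions remain.

Our proof gives no explicit form for $\omega$. For fixed $r$, Theorems 3(a) and 4(a) concern conditional statistics, and they do not imply the fixed-dimensional results of Yan et al. for the ordinary statistic. The statistic $\Lambda_{\rm loc}$ is easy to evaluate, but $\Lambda_c$ involves weighted counts of graphs with prescribed degrees, and we do not address its computation. Finally, models with reciprocity or edge covariates generally lack the half-plane property and are not covered.

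## 6 Appendix

Throughout, $C$ and $c$ denote positive absolute constants, and $\mathbf e_k$ is the $k$-th unit vector. Write
$$
V[u]=u^\top Vu,\qquad \|y\|_*=(y^\top V^{-1}y)^{1/2},\qquad T[a,b,w]=\mathbb E(a^\top\xi)(b^\top\xi)(w^\top\xi).
$$
The Cauchy–Schwarz inequality gives
$$
\|u\|_\infty^2\le R\,V[u]. \tag{2}
$$

The function $K(z)=\log\mathbb Ee^{z^\top\xi}$ is holomorphic on the tube $\mathcal T=\{z:|\operatorname{Im}z_k|<\pi/2\text{ for all }k\}$. Let $K_j$ be its homogeneous Taylor term of degree $j$ at $0$. Thus $K_2(u)=V[u]/2$ and $K_3(u)=T[u,u,u]/6$. Put $\rho=K-K_2$.

For every $k$ and all sufficiently large real $M$,
$$
\operatorname{Re}\big\{e^{-z_k}\big(M+\partial_kK(z)\big)\big\}>0\qquad(z\in\mathcal T). \tag{3}
$$
To see this, choose an integer $N$ with $X_k+N\ge1$ and put $x_j=e^{z_j}$. The generating function multiplied by $x_k^N$ is a nonconstant polynomial in $x_k$ whose zeros $\alpha$ satisfy $\operatorname{Re}\alpha\le0$. Its logarithmic derivative
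$$
\sum_\alpha(x_k-\alpha)^{-1}=(N+\mathbb EX_k+\partial_kK)/x_k
$$
therefore has positive real part. Adding a positive multiple of $1/x_k$ preserves this.

### 6.1 Proofs for Theorem 2

Let $\sigma_{kj}$ be the sign of $v_{kj}$, and define
$$
s_k=v_{kk}-\sum_{j\ne k}|v_{kj}|,\qquad \Gamma_k(u)=\sum_{j\ne k}|v_{kj}|(u_k+\sigma_{kj}u_j)^2 .
$$
Then
$$
V[u]=\tfrac12\sum_k\Gamma_k(u)+\sum_ks_ku_k^2. \tag{4}
$$

**Lemma 2.** *We have $s_k\ge0$. With $N_k(u)=\{\Gamma_k(u)+s_k\|u\|_\infty^2\}^{1/2}$, all real vectors $a,b$ satisfy*
$$
|T[\mathbf e_k,a,b]|\le C\,N_k(a)N_k(b).
$$

*Proof.* Fix $k$. By Lemma 1 we may change signs so that $v_{kj}\le0$ for all $j\ne k$. Take $M>v_{kk}$ as in (3). The function $f(z)=z_k-\log\{1+\partial_kK(z)/M\}$ vanishes at $0$ and satisfies $|\operatorname{Im}f|<\pi/2$ on $\mathcal T$.

Substitute $\zeta_j=\tanh(z_j/2)$ and put $F(\zeta)=\tanh\{f(z)/2\}$. Then $F$ maps the unit polydisc into the unit disc, and $F(0)=0$. Its linear and quadratic Taylor terms are
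$$
F_1(\zeta)=\zeta_k-\frac{(V\zeta)_k}M=:\sum_j\alpha_j\zeta_j,\qquad F_2(\zeta)=-\frac{T[\mathbf e_k,\zeta,\zeta]}M+\frac{(V\zeta)_k^2}{M^2}.
$$
Here $\alpha_j\ge0$ and $\sum_j\alpha_j=1-s_k/M$. For $\|\zeta\|_\infty\le1$, the Schwarz and Schwarz–Pick lemmas applied to $t\mapsto F(t\zeta)/t$ give
$$
|F_1(\zeta)|\le1,\qquad |F_2(\zeta)|\le1-|F_1(\zeta)|^2 .
$$
Taking $\zeta=\mathbf 1$ shows that $s_k\ge0$.

For real $b$ with $\|b\|_\infty\le1$, put $\eta(b)=s_k/M+\sum_j\alpha_jb_j^2$. Squares of vectors are taken coordinatewise. Both $\zeta=\mathbf 1-b^2$ and $\zeta=\mathbf 1-b^2+\mathrm ib$ lie in the closed polydisc. For both, $\operatorname{Re}F_1(\zeta)=1-\eta(b)\ge0$, and so $|F_2(\zeta)|\le2\eta(b)$.

Write $F_2(\cdot,\cdot)$ for the associated real symmetric bilinear form. Separating real and imaginary parts gives
$$
|F_2(b)|\le4\eta(b),\qquad |F_2(\mathbf 1-b^2,b)|\le\eta(b).
$$
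The case $b=0$ gives $|F_2(\mathbf 1)|\le2\eta(0)\le2\eta(b)$. Next,
$$
F_2(b^2,b)=F_2\{(b^2+b)/2\}-F_2\{(b^2-b)/2\},
$$
and $|b_j^2\pm b_j|/2\le|b_j|$. Hence $|F_2(b^2,b)|\le8\eta(b)$, and therefore $|F_2(\mathbf 1,b)|\le9\eta(b)$.

Given $u$ with $\|u\|_\infty=1$, take $b=(u-u_k\mathbf 1)/2$. Then
$$
|F_2(u)|=|u_k^2F_2(\mathbf 1)+4u_kF_2(\mathbf 1,b)+4F_2(b)|\le54\,\eta(b)=\frac{54}M\{s_k+\Gamma_k(u)/4\}.
$$
Multiply by $M$ and let $M\to\infty$. By homogeneity, $|T[\mathbf e_k,u,u]|\le54N_k(u)^2$ for all $u$. Since $N_k$ is a seminorm, polarization completes the proof. ∎

For real $u$ and $t>0$, let $u^t$ be the vector obtained by truncating each coordinate to $[-t,t]$. Let $A_t=\{k:|u_k|>t\}$. Apart from finitely many $t$, the derivative $\dot u^t$ equals $\operatorname{sign}(u_k)$ on $A_t$ and $0$ elsewhere. For $k\in A_t$ define
$$
\lambda_k(t)=\operatorname{sign}(u_k)(Vu^t)_k=s_kt+\sum_{j\ne k}|v_{kj}|\{t+\sigma_{kj}\operatorname{sign}(u_k)u^t_j\}.
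$$
Each term in braces lies in $[0,2t]$. It follows that
$$
N_k(u^t)^2\le2t\lambda_k(t),\qquad \sum_{k\in A_t}\lambda_k(t)=\frac12\frac{d}{dt}V[u^t]. \tag{5}
$$

*Proof of Theorem 2.* Assume $\|w\|_\infty\le1$. We have
$$
T[u,u,w]=2\int_0^\infty T[\dot u^t,u^t,w]\,dt .
$$
Split $w=w_t'+w_t''$, where $w_t'$ is the restriction of $w$ to $A_{t/2}$.

The contribution of $w_t'$ is
$$
\sum_kw_k\int_0^{2|u_k|}2T[\mathbf e_k,\dot u^t,u^t]\,dt=\sum_kw_k\,T[\mathbf e_k,u^{2|u_k|},u^{2|u_k|}].
$$
Truncation is odd and 1-Lipschitz, so it does not increase $\Gamma_k$. By Lemma 2 and (4), this contribution is at most $C\sum_k\{\Gamma_k(u)+4s_ku_k^2\}\le CV[u]$ in absolute value.

For the other part, let $k\in A_t$. The vector $w_t''$ vanishes at $k$, and $|u_k^t\pm u_j^t|\ge t/2$ for every $j$ in its support. Also $\|u^t\|_\infty=t$. Hence $N_k(w_t'')\le2N_k(u^t)/t$. By Lemma 2 and (5),
$$
\int_0^\infty|T[\dot u^t,u^t,w_t'']|\,dt\le C\int_0^\infty\sum_{k\in A_t}\frac{N_k(u^t)^2}{t}\,dt\le CV[u].
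$$

This proves the first assertion. It holds at every parameter value, so integrating the derivative of $u^\top V(\beta+t\theta)u$ in $t$ gives the second. ∎

### 6.2 Proofs for Theorem 1

We need two more lemmas. By Lemma 2, (4) has the form
$$
V[u]=\sum_ec_e(x_e^\top u)^2,\qquad c_e\ge0 .
$$
Here $e$ is either a pair $\{j,k\}$ with $x_e=\mathbf e_k+\sigma_{kj}\mathbf e_j$, or a singleton $\{k\}$ with $x_e=\mathbf e_k$. Put
$$
|u|_e=\max_{k\in e}|u_k|,\qquad \Psi_j(u)=\sum_ec_e|u|_e^{j-2}(x_e^\top u)^2\le\|u\|_\infty^{j-2}V[u].
$$

**Lemma 3.** *For real $u$ and $j\ge2$, $|K_j(u)|\le j\Psi_j(u)$. Consequently, for complex $\zeta$ with $|\zeta|\,\|u\|_\infty\le1/2$,*
$$
|\rho(\zeta u)-\zeta^3K_3(u)|\le C|\zeta|^4\Psi_4(u). \tag{6}
$$

*Proof.* Let $y$ be real with $y_k=1=\|y\|_\infty$, and put $\varphi(\zeta)=\partial_kK(\zeta y)$ for $|\operatorname{Im}\zeta|<\pi/2$. By (3), $M+\varphi$ has a harmonic argument $\vartheta$ with $|\vartheta(\zeta)-\operatorname{Im}\zeta|<\pi/2$, and $\vartheta=0$ on the real axis.

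On the strip $0<\operatorname{Im}\zeta<\pi/2$, the function $\vartheta$ is bounded, is less than $\pi$, and has nonnegative lower limits at the boundary. The Phragmén–Lindelöf principle gives $\vartheta\ge0$. Thus $\operatorname{Im}\varphi\ge0$ on this strip.

The Taylor coefficients of $\varphi$ are real and equal
$$
\varphi_l=\frac2\pi\int_0^\pi\operatorname{Im}\varphi(e^{\mathrm i\alpha})\sin(l\alpha)\,d\alpha .
$$
Since $|\sin l\alpha|\le l\sin\alpha$, we get $|\varphi_l|\le l\varphi_1$, as in Rogosinski (1932). In other words, $|\partial_kK_j(y)|\le(j-1)(Vy)_k$.

Apply this to $y=\operatorname{sign}(u_k)u^t/t$ for $k\in A_t$, and use (5):
$$
|K_j(u)|\le\int_0^\infty\sum_{k\in A_t}|\partial_kK_j(u^t)|\,dt\le\frac{j-1}2\int_0^\infty t^{j-2}\,dV[u^t].
$$
Each $(x_e^\top u^t)^2$ is nondecreasing in $t$ and is constant for $t\ge|u|_e$. So the last integral is at most $\Psi_j(u)$. Summing over $j\ge4$, with $\Psi_j\le\|u\|_\infty^{j-4}\Psi_4$, gives (6). ∎

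For a linear subspace $L$ with a $V$-orthonormal basis $(f_a)$, define
$$
Y_a=f_a^\top\xi,\qquad U_L=\sum_aY_af_a,\qquad G_L=\sum_ag_af_a ,
$$
where $g$ is a standard Gaussian vector independent of $X$. Both $U_L$ and $G_L$ have covariance $\sum_af_af_a^\top\preceq V^{-1}$.

**Lemma 4.** *Suppose $R\le1$, and let $Z$ be $U_L$ or $G_L$. Then:*

*(i) $\mathbb P(\|Z\|_\infty>t)\le CmR^2/t^4$, and $\|\Psi_j(Z)\|_{L^2}\le CmR^{j/2-1}$ for $j=4,6$.*

*(ii) $\mathbb E\big[\|\nabla\rho(Z)\|_*^2\,;\ \|Z\|_\infty\le1\big]\le CmR$.*

*(iii) $\mathbb EK_3(G_L)^2\le CmR$ and $\mathbb EK_3(U_L)^2\le C\{mR+(mR)^2\}$.*

*Proof.* If $V[a]=1$, then (2) and Lemma 3 bound the $j$-th cumulant of $a^\top\xi$ by $j\cdot j!$. So, for each fixed $p$, the $L^p$ norm of a linear form in $Z$ is at most a constant times its $L^2$ norm. Moreover,
$$
\mathbb EZ_k^2\le R,\qquad \sum_ec_e\mathbb E(x_e^\top Z)^2=\dim L\le m .
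$$
Part (i) now follows from the inequalities of Markov, Minkowski and Hölder.

For (ii), let $t_l=2^l\sqrt R$ for $l\ge0$, and $t_{-1}=0$. Put
$$
\Delta_l=u^{t_l}-u^{t_{l-1}},\qquad H(u)=\sum_{l\ge0}t_l\,V[\Delta_l]^{1/2}.
$$
We have the identities
$$
\nabla K_3(u)=\frac12\sum_lT[u^{t_l}+u^{t_{l-1}},\Delta_l,\,\cdot\,],\qquad \nabla\rho(u)=\sum_l\int_0^1\{\nabla^2K(u^{t_{l-1}}+s\Delta_l)-V\}\Delta_l\,ds .
$$
By Theorem 2, $\|\nabla K_3(u)\|_*\le CH(u)$ for all $u$, and $\|\nabla\rho(u)\|_*\le CH(u)$ when $\|u\|_\infty\le1$.

The map $u_k\mapsto(\Delta_l)_k$ is odd and 1-Lipschitz, and it vanishes on $[-t_{l-1},t_{l-1}]$. For $u=Z$ and $l\ge1$, the Cauchy–Schwarz inequality and the bound on eighth moments give
$$
\mathbb EV[\Delta_l]\le\sum_ec_e\|x_e^\top Z\|_{L^4}^2\,\mathbb P(|Z|_e>t_{l-1})^{1/2}\le Cm2^{-4l}.
$$
Also $\mathbb EV[\Delta_0]\le m$. Hence $\|H(Z)\|_{L^2}\le C\sqrt{mR}$, which proves (ii).

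For (iii), $K_3(G_L)$ has mean zero. The Gaussian Poincaré inequality gives $\mathbb EK_3(G_L)^2\le C\,\mathbb EH(G_L)^2\le CmR$.

Let $\kappa_j$ be the $j$-th cumulant tensor of $Y$, so that $\kappa_j[g,\dots,g]=j!K_j(G_L)$. Let $\|\cdot\|$ denote the Frobenius norm. The Hermite expansion gives
$$
\mathbb E\kappa_3[g,g,g]^2=6\|\kappa_3\|^2+9\|\operatorname{tr}\kappa_3\|^2,\qquad \mathbb E\kappa_j[g,\dots,g]^2\ge j!\,\|\kappa_j\|^2 ,
$$
where $(\operatorname{tr}\kappa_3)_a=\sum_b(\kappa_3)_{abb}$. Together with Lemma 3 and (i), this shows that $\|\kappa_3\|^2$, $\|\operatorname{tr}\kappa_3\|^2$, $\|\kappa_4\|$ and $\|\kappa_6\|$ are all at most $CmR$.

Now expand $36\,\mathbb EK_3(U_L)^2=\mathbb E\kappa_3[Y,Y,Y]^2$ by the moment–cumulant formula. The sum runs over partitions of six indices with no singleton block. Partitions with block sizes $(2,2,2)$ add up to the Gaussian value, which is at most $CmR$. By the Cauchy–Schwarz inequality, a partition of type $(3,3)$, $(2,4)$ or $(6)$ contributes at most
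$$
\|\kappa_3\|^4,\qquad \|\kappa_4\|\,\|\kappa_3\|\,(\|\kappa_3\|+\|\operatorname{tr}\kappa_3\|),\qquad \|\kappa_6\|\,\|\kappa_3\|^2,
$$
respectively. Each of these is at most $C(mR)^2$. ∎

*Proof of Theorem 1.* Since $1\le q\le m$,
$$
mR=\delta\sqrt q,\qquad mR^2\le\delta^2,\qquad R\sqrt q\le\delta .
$$
The log-likelihood ratio of $\beta+\theta$ against $\beta$ is the concave function $\tilde\ell(\theta)=\theta^\top\xi-K(\theta)$. Write $\Theta_1=\beta+L_1$ and $\Theta_0=\beta+h+L_0$, where $h\in L_1$ is $V$-orthogonal to $L_0$. Then $V[h]=\tau$, and $\|h\|_\infty\to0$ by (2).

**Step 1. Reduction to a quadratic form.** Put $U=U_{L_0}$ and $\theta^*=U+h$. We claim that
$$
2\sup_{h+L_0}\tilde\ell=2\theta^{*\top}\xi-V[\theta^*]+o_p(\sqrt q). \tag{7}
$$
By Lemma 4(i), $\|U\|_\infty=o_p(1)$, so we may work on the event $\|U\|_\infty+\|h\|_\infty\le1/2$. By (6) and Lemma 4,
$$
\rho(U)=O_p(\sqrt{mR}+mR)=o_p(\sqrt q).
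$$
By Theorem 2 and Lemma 4(ii), uniformly in $s\in[0,1]$,
$$
\|\nabla\rho(U+sh)\|_*\le\|\nabla\rho(U)\|_*+C(\|U\|_\infty+\|h\|_\infty)\sqrt\tau=o_p(q^{1/4}).
$$
Thus $\rho(\theta^*)=o_p(\sqrt q)$, and $\epsilon:=\|\nabla\rho(\theta^*)\|_*=o_p(q^{1/4})$. In particular $R\epsilon^2=o_p(1)$.

For $w\in L_0$ we have $w^\top(\xi-V\theta^*)=0$. If also $V[w]\le1/(4R)$, then $\|\theta^*+w\|_\infty\le1$ by (2), and Theorem 2 gives
$$
\tilde\ell(\theta^*+w)\le\tilde\ell(\theta^*)+\epsilon V[w]^{1/2}-cV[w].
$$
With probability tending to one, the right side is less than $\tilde\ell(\theta^*)$ whenever $V[w]=1/(4R)$. By concavity the supremum is then attained inside this ellipsoid, and it exceeds $\tilde\ell(\theta^*)$ by at most $C\epsilon^2=o_p(\sqrt q)$. This proves (7).

The same argument applies to $L_1$ with $h=0$. Let $L$ be the $V$-orthogonal complement of $L_0$ in $L_1$. It has dimension $q$ and contains $h$. Subtracting the two expansions yields
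$$
\Lambda=Q+o_p(\sqrt q),\qquad Q=V[U_L-h]=\|Y-\eta\|_2^2 , \tag{8}
$$
where $\eta$ is the coordinate vector of $h$ in the basis $(f_a)$ of $L$. Note that $\|\eta\|_2^2=\tau$.

**Step 2. The Laplace transform of $Q$.** Fix $a>0$, and put $s=a/\sqrt q$ and $G=G_L$. Gaussian integration gives
$$
\mathbb Ee^{-sQ/2}=\mathbb E_g\big[e^{-\mathrm i\sqrt s\,g^\top\eta}\,\phi(g)\big],\qquad \phi(g)=\mathbb E_\xi e^{\mathrm i\sqrt s\,G^\top\xi}.
$$
Replacing $\phi(g)$ by $\phi_0(g)=e^{-s\|g\|_2^2/2}$ gives the Laplace transform of $\chi^2_q(\tau)$. We show that
$$
e^{sq/2}\,\mathbb E|\phi(g)-\phi_0(g)|\to0 . \tag{9}
$$

Let $A=\delta^{-1/4}$, which tends to infinity, and let
$$
\mathcal B=\{\|G\|_\infty^2\le A\delta,\ \ \|g\|_2^2\le Aq\}.
$$
Since $\delta/R=m/\sqrt q\ge\sqrt m$, Gaussian tail bounds give, for large $A$,
$$
e^{sq/2}\,\mathbb P(\mathcal B^c)\le e^{a\sqrt q/2}\big(2me^{-A\sqrt m/2}+e^{-Aq/8}\big)\to0 .
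$$
As $|\phi|\le1$ and $\phi_0\le1$, the event $\mathcal B^c$ is negligible in (9).

On $\mathcal B$ we have $\sqrt s\,\|G\|_\infty\to0$ and $s^2\Psi_4(G)\le a^2A^2\delta=a^2\sqrt\delta$. By (6),
$$
\phi(g)=\phi_0(g)\exp\{-\mathrm is^{3/2}K_3(G)+O(\sqrt\delta)\}.
$$
Hence $|\phi-\phi_0|\le\phi_0\{s^{3/2}|K_3(G)|+O(\sqrt\delta)\}$ on $\mathcal B$. Furthermore,
$$
e^{sq}\,\mathbb E\phi_0^2=e^{sq}(1+2s)^{-q/2}\le e^{a^2},
$$
and $s^{3/2}\|K_3(G)\|_{L^2}=O(\sqrt\delta)$ by Lemma 4(iii). The Cauchy–Schwarz inequality now gives (9).

**Step 3. Conclusion.** It is enough to consider subsequences along which $\tau/\sqrt q$ converges and $q$ is constant or tends to infinity. Then $\{\chi_q^2(\tau)-q\}/\sqrt q$ converges, in law and in Laplace transform, to a variable $W_\infty$ with a continuous distribution. Put $W=(Q-q)/\sqrt q$. By (9), $\mathbb Ee^{-aW/2}\to\mathbb Ee^{-aW_\infty/2}$ for every $a>0$.

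The laws of $W$ tilted by $e^{-W/2}$ therefore have moment generating functions that converge near zero. These tilted laws converge weakly [Curtiss (1942)]. Removing the tilt shows that $W$ converges vaguely, and hence weakly, to $W_\infty$. The first assertion follows from (8) and Pólya's theorem.

For the second, define $\omega(t)$ as the supremum of $\operatorname{dist}(\Lambda,\chi^2_q)$ over all half-plane families and true hypotheses with $\delta\le t$. The first assertion shows that $\omega(0+)=0$. ∎

### 6.3 Proof of Corollary 2

Let $\pi$ be the law of $h$. On the set $V[h]\le\tau$ we have $\|h\|_\infty\le\sqrt{R\tau}\to0$. By Theorem 2, $\rho$ is Lipschitz there in the $V$-norm, with constant $C\sqrt R\,\tau$. Concentration on the sphere shows that $\rho(h)$ is sub-Gaussian under $\pi$, with variance factor $CR\tau^3/m=O(\delta)$.

The term $K_3(h)$ has mean zero by symmetry. The length and direction of a Gaussian vector are independent, so (6) and Lemma 4(i) give
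$$
|\mathbb E_\pi\rho(h)|\le C(\tau/m)^2\,\mathbb E\Psi_4(G_{\mathbb R^m})=O(R).
$$
Consequently $\mathbb E_\pi|e^{\rho(h)}-1|\to0$.

It follows that the average likelihood ratio $\bar L=\mathbb E_\pi e^{h^\top\xi-K(h)}$ is within $o(1)$ in $L^1$ of
$$
\mathbb E_\pi e^{h^\top\xi-\tau/2}=\psi(\xi^\top V^{-1}\xi),
$$
where $\psi$ is nondecreasing. Put $k=\psi(\chi^2_{m,1-\alpha})$. Since $\mathbb E\psi(\chi^2_m)=1$, we have $k\le1/\alpha$.

The average power of any level-$\alpha$ test is at most $k\alpha+1-\mathbb E\min(\bar L,k)$. By Steps 2 and 3 above, this equals
$$
k\alpha+1-\mathbb E\min\{\psi(\chi_m^2),k\}+o(1).
$$
The main term is the Neyman–Pearson power in the Gaussian model, namely $\mathbb P\{\chi_m^2(\tau)>\chi^2_{m,1-\alpha}\}$.

Finally, Theorem 2 shows that the information at $\beta+h$ is $\{1+o(1)\}V$, uniformly in $h$. Theorem 1 applied at $\beta+h$ shows that the likelihood ratio test attains the bound. ∎

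### 6.4 Proofs for Theorem 3

We use the following consequence of Markov's inequality. For $Z\ge0$ and any $\sigma$-field $\mathcal F$,
$$
\mathbb P\{\mathbb E(Z\mid\mathcal F)<t/2\}\le2\,\mathbb P(Z<t). \tag{10}
$$

*Proof of (a).* Constants here may depend on $B$. Put $\mu_k=\mathbb Ed_k$ and $\mu_*=\min_{k\le r}\mu_k$. Let $\mathbb E_c$ denote expectation given $(d_j)_{j>r}$. By Corollary 1 and bounded convergence, it suffices to prove that $R_c=O_p(1/\mu_*)$. We use a switching argument of the kind in McKay (1985).

Put $w_i=e^{\beta_i}$ and $W=\sum_iw_i$. Then $p_{ij}\asymp w_iw_j$ and $1-p_{ij}\ge c$. Since $\mu_*\to\infty$, we have $W\to\infty$ and $\mu_k\asymp w_kW\le CW$ for $k\le r$.

**Step 1. A bound for $R_c$.** Fix $k\le r$. Let $I_k$ be the set of edges $\{j,l\}$ whose endpoints are distinct from $k$ and not adjacent to $k$. Let $D_k$ be the number of nonadjacent pairs of neighbours of $k$. Put
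$$
O_k=w_k^2|I_k|,\qquad g_k=D_k-O_k .
$$
For $\{j,l\}\in I_k$, form the graph $\mathcal G^{jl}$ from the observed graph $\mathcal G$ by replacing the edge $jl$ with $kj$ and $kl$. This multiplies the probability of the graph by $w_k^2$, raises $d_k$ by two, and changes no other degree. The reverse moves are counted by $D_k$. So, for every function $f$,
$$
\mathbb E_c\{f(\mathcal G)g_k\}=w_k^2\,\mathbb E_c\sum_{\{j,l\}\in I_k}\{f(\mathcal G^{jl})-f(\mathcal G)\}. \tag{11}
$$
Taking $f=1$ gives $\mathbb E_cg_k=0$. Taking $f=d_i$ shows that the conditional covariance of $(d_1,\dots,d_r)$ with $g_k$ is $2(\mathbb E_cO_k)\mathbf e_k$.

If $\mathbb E_cO_k>0$ for all $k\le r$, it follows that $V_c$ is nonsingular. Apply the Cauchy–Schwarz inequality to $g_k$ and the linear combination of degrees with coefficients $V_c^{-1}\mathbf e_k$. This gives
$$
(V_c^{-1})_{kk}\le\frac{\mathbb E_cg_k^2}{4(\mathbb E_cO_k)^2}. \tag{12}
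$$

**Step 2. The numerator.** One switching increases $D_k$ by at most $2d_k+1$ and decreases $|I_k|$ by at most $d_j+d_l$. Let $n_E$ be the number of edges. Taking $f=g_k$ in (11) gives
$$
\mathbb E_cg_k^2\le w_k^2\,\mathbb E_c\{(2d_k+1)n_E\}+w_k^4\,\mathbb E_c\sum_jd_j^2 .
$$
By Markov's inequality, $\mathbb E_cn_E^2=O_p(W^4)$ and $\mathbb E_c\sum_jd_j^2=O_p(W^3)$. Since $\mathbb E(d_k-\mu_k)^4\le C\mu_k^2$, we also have $\mathbb E_c(d_k-\mu_k)^2\le\mu_k^2$ for all $k\le r$, except with probability $Cr/\mu_*^2\to0$. The Cauchy–Schwarz inequality now gives
$$
\max_{k\le r}\mathbb E_cg_k^2/\mu_k^3=O_p(1).
$$

**Step 3. The denominator.** By Chernoff's bound, $\sum_{j\ne k}w_j(1-a_{kj})\ge cW$ except with probability $e^{-cW}$. Given such a set of edges at $k$, the count $|I_k|$ is a sum of independent indicators with mean at least $cW^2$. Therefore $\mathbb P(O_k<c\mu_k^2)\le2e^{-cW}$.

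By (10) and a union bound, $\mathbb E_cO_k\ge c\mu_k^2$ for all $k\le r$ with probability tending to one. Substituting into (12) gives $R_c=O_p(1/\mu_*)$. ∎

*Proof of (b).* The vector $((y_i),(t_j))$ is the degree sequence of a bipartite graph with independent edges, so it has the half-plane property. Given $(t_j)$, the sum of the $y_i$ is fixed. We delete $y_1$ and obtain a half-plane family with parameters $\beta_i-\beta_1$ and $m=q=r-1$.

Under the null, node $j$ chooses a uniformly random subset of size $t_j$ from $\{1,\dots,r\}$, independently over $j$. The conditional covariance of $(y_1,\dots,y_r)$ is therefore $\gamma(I-\mathbf 1\mathbf 1^\top/r)$. This gives $R_c=2/\gamma$, and Theorem 1 yields the bound.

Finally, $\gamma$ is a sum of independent variables in $[0,1/2]$, with total mean $\sum_{j>r}p_{1j}(1-p_{1j})$. When this mean diverges, $\gamma/\mathbb E\gamma\to1$ in probability. ∎

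*Proof of (c).* Apply Theorem 1 with $m=n$. For the last statement, $V\succeq b_n^{-1}\{(n-2)I+\mathbf 1\mathbf 1^\top\}$, so $R\le b_n/(n-2)$. ∎

### 6.5 Proofs for Theorem 4

*Proof of (a).* Let $\mathcal F$ be generated by $(d_j)_{j>r}$ or by $(t_j)_{j>r}$. The second case is the first applied to the design that keeps only games involving subjects $1,\dots,r$. So in both cases $(d_2,\dots,d_r)$ given $\mathcal F$ is a half-plane family with $m=r-1$, and $q\ge r/3$.

Fix $i$ with $2\le i\le r$. For each $j\ne1,i$, pair $\min(k_{1j},k_{ij})$ games between $j$ and $1$ with as many games between $j$ and $i$. Let $\mathcal H$ record all unpaired outcomes and the number of wins of $j$ in each pair. Then $\mathcal F\subset\mathcal H$. Let $n_i$ be the number of pairs in which the common opponent wins exactly once.

Given $\mathcal H$, each of these pairs gives its other win to $i$ with probability $p_{i1}$, and otherwise to $1$, independently. The law of total covariance gives
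$$
V_c\succeq p_{i1}p_{1i}\,\mathbb E(n_i\mid\mathcal F)\,\mathbf e_i\mathbf e_i^\top .
$$

The count $n_i$ is a sum of independent indicators. For opponent $j$, the success probability is $x+y$, where $x=p_{ij}p_{j1}$ and $y=p_{1j}p_{ji}$. Since $p_{i1}=x/(x+y)$,
$$
p_{i1}p_{1i}(x+y)=\frac{xy}{x+y}\ge\frac{\min(x,y)}2 .
$$
Thus $p_{i1}p_{1i}\mathbb En_i\ge J_i/2$ and $\mathbb En_i\ge J_i$.

Put $J=\min_{2\le i\le r}J_i$. By Chernoff's bound and (10), with probability at least $1-2re^{-J/8}\to1$ we have $V_c\succeq(J/8)\mathbf e_i\mathbf e_i^\top$ for every $i$. On this event $V_c$ is nonsingular and $R_c\le8/J$. Corollary 1 completes the proof. ∎

*Proof of (b).* Apply Theorem 1 with $m=n-1$. If all pairs are compared, every conductance is at least $1/b_n$, so $R\le2b_n/n$. ∎
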